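\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Si}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Inequalities with Prescribed Moments for the Exponentiation of Functions on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Chang--Gui inequality on $\Si^2$ to a family of sharp inequalities involving the moments of $e^{2u}$ up to any given order. The family contains Berman's determinant inequalities and gives the best lower bound for the energy that is monotone in the moment matrix. At order two we find the constants and extremals explicitly. We deduce the exact minimum of the Aubin--Onofri functional with coefficient $\frac12$ for every center of mass, and an optimal remainder in the Chang--Gui inequality. We also settle the questions of Chang and Gui on the symmetry of minimizers and the asymptotics of the minimum, and their uniqueness question for coefficients above $\frac23$.
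\end{abstract}

\section{Introduction}

Integrals without a stated domain are taken over $\Si^2$ against the area measure of total mass one. For $u\in H^1(\Si^2)$ set
\[
E_\alpha(u)=\alpha\int|\nabla u|^2+2\int u,\qquad
F_\alpha(u)=E_\alpha(u)-\log\int e^{2u},\qquad
\vec a(u)=\frac{\int xe^{2u}}{\int e^{2u}} .
\]
We call $u$ \emph{balanced} if $\vec a(u)=0$. Onofri \cite{O} proved that $F_1\ge0$. For balanced functions, Aubin \cite{A} bounded $F_\alpha$ from below when $\alpha>\frac12$, and Gui and Moradifam \cite{GM} proved the conjecture of Chang and Yang that $F_{1/2}\ge0$. Chang and Gui replaced the constraint by a correction term.

\begin{theorem}[\cite{CG}]\label{CG}
Let $I_\alpha(u)=F_\alpha(u)-\frac12\log(1-|\vec a(u)|^2)$. Then $I_\alpha(u)\ge(\alpha-\frac23)\int|\nabla u|^2$, and $I_\alpha$ is unbounded below for $\alpha<\frac23$.
\end{theorem}

Ghosh and Karmakar \cite{GK} observed that $I_{2/3}$ is conformally invariant. Adapting an argument of Carlen, they bounded it below by $\frac16$ of the squared gradient distance to its extremals. The result of \cite{GM} now holds in all dimensions \cite{GLWY}, and Li and Sun \cite{LS} proved CR analogues of it and of Theorem \ref{CG}. Chang and Hang \cite{CH} obtained almost sharp inequalities when higher moments vanish. Other second-moment corrections, due to Chen--Zhang and Gui--Hu--Xie, are known to us only through their mention in \cite{LS}.

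The work closest to ours is that of Berman \cite[Corollary 3]{Be}, who proved a sharp bound for Toeplitz determinants of every order on $\Si^2$, stated in \eqref{berman} below. Its case of order one is the inequality $I_{2/3}\ge0$. At every order its extremals form a single orbit of the conformal group, up to constants.

Our main result, Theorem \ref{main}, attaches a sharp inequality to every solution of the Euler--Lagrange equation with a positive semidefinite multiplier. The zero solution gives Berman's inequalities and the inequality of Theorem \ref{CG}. Section 3 makes the case of order two explicit, which strengthens the inequality of \cite{GM} and gives an independent proof of it. Sections 4 and 5 treat uniqueness and the problem with prescribed center of mass.

\section{A Refined Inequality with Prescribed Moments}

On the circle, Szeg\H o's inequality for the Toeplitz determinant of order $m$ is an equality for the Bernstein--Szeg\H o weights $|p|^{-2}$ with $\deg p\le m$. These weights realize every positive definite Toeplitz matrix \cite{GS}, so the inequality is sharp whatever the moments are. Theorem \ref{CG} shares this feature, since $I_{2/3}$ has an extremal for each center of mass. Berman's inequalities of order $m\ge2$ do not, and we look for their correct replacement.

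Let $z=(x_1+ix_2)/(1-x_3)$ and $N=1+|z|^2$, so that $\Delta=N^2\partial_z\partial_{\bar z}$. Fix an integer $m\ge0$, and let $\mathbf e$ be the unit column vector with entries $\binom mj^{1/2}z^jN^{-m/2}$, $0\le j\le m$. For $u\in H^1(\Si^2)$ and a Hermitian matrix $Q$, put
\[
G(u)=\int\mathbf e\,\mathbf e^*e^{2u},\qquad p_Q=\mathbf e^*Q\,\mathbf e .
\]
The map $Q\mapsto p_Q$ is a bijection onto the real polynomials of degree at most $m$ on $\Si^2$, and $\tr(QG(u))=\int p_Qe^{2u}$. Thus the positive definite matrix $G(u)$ records the moments of $e^{2u}$ up to order $m$.

Let $\alpha\ge\frac2{m+2}$. Throughout the paper $\beta=1/\alpha$. We call a smooth function $u_0$ \emph{admissible} if
\begin{equation}\label{EL}
\alpha\Delta u_0+p_Qe^{2u_0}=1\quad\text{on }\Si^2\quad\text{for some }Q\ge0 .
\end{equation}
For such $u_0$, write $G_0=G(u_0)$ and $\sigma=p_Qe^{2u_0}$, and define
\begin{gather*}
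L_{u_0}(G)=\tr\Bigl(G_0^{1/2}QG_0^{1/2}\,\log\bigl(G_0^{-1/2}GG_0^{-1/2}\bigr)\Bigr),\\
\delta=\frac{\frac{m+2}2-\beta}{\max\sigma},\qquad \gamma=\alpha-\frac1{\beta+\delta}.
\end{gather*}
Note that $\gamma\ge0$, with $\gamma>0$ when $\alpha>\frac2{m+2}$. Since the logarithm is operator monotone, $L_{u_0}$ is increasing in $G$.

\begin{theorem}\label{main}
Let $m\ge0$ and $\alpha\ge\frac2{m+2}$.

i) For every admissible $u_0$ and every $u\in H^1(\Si^2)$,
\begin{equation}\label{ineq}
E_\alpha(u)\ge E_\alpha(u_0)+L_{u_0}(G(u))+\gamma\int|\nabla(u-u_0)|^2 .
\end{equation}
In particular, $u_0$ minimizes $E_\alpha$ among functions with the same moments up to order $m$.

ii) If $m\ge1$, then for every positive definite $G$,
\[
\min\{E_\alpha(u):G(u)\ge G\}=\max_{u_0\ \mathrm{admissible}}\{E_\alpha(u_0)+L_{u_0}(G)\}.
\]
Hence \eqref{ineq} implies every valid inequality $E_\alpha(u)\ge\Psi(G(u))$ with $\Psi$ increasing.

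iii) Let $m=2k-2$ and $\alpha=1/k$. If $f_0,\dots,f_k$ is any basis of the complex polynomials of degree at most $k$, then $u_0=-\log\bigl(N^{-k}\sum|f_j|^2\bigr)$ is admissible.
\end{theorem}

For $u_0=0$ we have $Q=I$, $G_0=I/(m+1)$ and $\sigma=1$, so \eqref{ineq} reads
\begin{equation}\label{berman}
E_\alpha(u)-\frac1{m+1}\log\det\bigl((m+1)G(u)\bigr)\ge\Bigl(\alpha-\frac2{m+2}\Bigr)\int|\nabla u|^2 .
\end{equation}
This is Berman's inequality, and for $m=1$ its left side is $I_\alpha(u)$. The functions $e^{2u_0}$ in iii) play the role of Bernstein--Szeg\H o weights. They depend on $(k+1)^2$ real parameters.

The proof follows Berman's strategy: we pass to an envelope and join it to $u_0$ by a geodesic. The difference is that we compare the whole moment matrix along the geodesic, rather than its determinant. This comparison is a known consequence of Berndtsson's positivity theorem (compare the maximum principle in \cite{DLR}), and we recall how it follows.

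\begin{proposition}\label{geodesic}
Let $\theta$ be smooth with $0<\theta\le\frac{m+2}2$, and put $\mathcal E(u)=\int(|\nabla u|^2+2\theta u)$. Let $u_0,u_1$ be smooth with $\Delta u_i\le\theta$. Then they are joined by a path $u_t\in H^1\cap L^\infty$, $0\le t\le1$, such that $\|u_t-u_{t'}\|_\infty\le C|t-t'|$, the function $\mathcal E(u_t)$ is affine, and
\begin{equation}\label{mean}
G(u_t)\ge G_0^{1/2}X^tG_0^{1/2},\qquad G_0=G(u_0),\quad X=G_0^{-1/2}G(u_1)G_0^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be a local solution of $\rho_{z\bar z}=2\theta N^{-2}$. Then $\rho-2u_i$ is subharmonic for $i=0,1$. Let $u_t$ be the weak geodesic between these potentials. It is Lipschitz in $t$, the function $\rho(z)-2u_{\operatorname{Re}\tau}(z)$ is plurisubharmonic in $(\tau,z)$, and the Monge--Amp\`ere energy is affine along it \cite[\S2.2]{B2}, \cite[\S6]{BBGZ}. In dimension one that energy is a multiple of $\mathcal E$.

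Since $2\theta\le m+2$, the weight $\psi_\tau=(m+2)\log N-2u_{\operatorname{Re}\tau}$ is also plurisubharmonic in $(\tau,z)$. It defines a metric on $\mathcal O(m+2)$. The sections of $K_{\mathbb P^1}\otimes\mathcal O(m+2)$ are the forms $f\,dz$ with $\deg f\le m$. The norms $\frac1\pi\int_{\mathbb C}|f|^2e^{-\psi_\tau}$ have Gram matrix $G(u_{\operatorname{Re}\tau})$.

Berndtsson's theorem \cite[Theorem 1.2]{B1} says that such a family of norms has semipositive curvature. In particular, $\log\bigl(\xi(\tau)^*G(u_{\operatorname{Re}\tau})^{-1}\xi(\tau)\bigr)$ is subharmonic for every holomorphic vector $\xi(\tau)$. The theorem is stated for smooth weights. We reduce to that case by averaging $u_t$ over small rotations and small shifts of $t$, which preserves the plurisubharmonicity of $\psi$.

Choose a basis in which $G_0=I$ and $G(u_1)=\operatorname{diag}(e^{\nu_j})$, and take $\xi_j(\tau)=\xi_je^{\nu_j\tau/2}$. The subharmonic function above is bounded on the strip $0\le\operatorname{Re}\tau\le1$ and equals $\log|\xi|^2$ on its boundary. The maximum principle gives $G(u_t)^{-1}\le\operatorname{diag}(e^{-t\nu_j})$, which is \eqref{mean}.
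\end{proof}

We also need the localized Moser--Trudinger inequality, which goes back to Aubin \cite{A} and Chen--Li \cite{CL}. Write $\bar u=\int u$. For finitely many disjoint closed caps $\Omega_j$, exponents $p_j>0$ and $\varepsilon>0$,
\begin{equation}\label{local}
\sum_jp_j^{-2}\log\int_{\Omega_j}e^{2p_j(u-\bar u)}\le(1+\varepsilon)\int|\nabla u|^2+C .
\end{equation}
To see this, let $r=\|\nabla u\|_2^{3/2}$ and $w=(u-\bar u-r)_+$. Take cutoffs $\chi_j$ with disjoint supports, equal to $1$ on $\Omega_j$, and apply Onofri's inequality to $p_j\chi_jw$. The errors are of lower order because $\int w^2\le r^{-2}\int(u-\bar u)^4\le C\|\nabla u\|_2$.

\begin{proof}[Proof of Theorem \ref{main}]
i) Take $\theta=\beta+\delta\sigma$. Then $0<\theta\le\frac{m+2}2$ and $\theta-\Delta u_0=(\beta+\delta)\sigma\ge0$. With $\varphi=u-u_0$ we have
\begin{align}
E_\alpha(u)-E_\alpha(u_0)&=\alpha\int|\nabla\varphi|^2+2\int\sigma\varphi,\notag\\
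\mathcal E(u)-\mathcal E(u_0)&=\int|\nabla\varphi|^2+2(\beta+\delta)\int\sigma\varphi.\label{expand}
\end{align}
So \eqref{ineq} is equivalent to
\begin{equation}\label{reduced}
\mathcal E(u)-\mathcal E(u_0)\ge(\beta+\delta)L_{u_0}(G(u)).
\end{equation}

Suppose first that $u$ is smooth and $\Delta u\le\theta$. Join $u_0$ to $u_1=u$ by Proposition \ref{geodesic}. By \eqref{expand}, the Lipschitz bound and \eqref{mean},
\begin{align*}
\frac{t\,(\mathcal E(u)-\mathcal E(u_0))}{\beta+\delta}
&\ge2\int\sigma(u_t-u_0)=\tr Q\bigl(G(u_t)-G_0\bigr)+O(t^2)\\
&\ge\tr\bigl(G_0^{1/2}QG_0^{1/2}(X^t-I)\bigr)+O(t^2).
\end{align*}
Dividing by $t$ and letting $t\to0$ gives \eqref{reduced}.

For general $u$, let $w$ minimize $\mathcal E$ over the closed convex set $\{w\in H^1:w\ge u\}$. Then $\mathcal E(w)\le\mathcal E(u)$, $G(w)\ge G(u)$, and $\Delta w\le\theta$ weakly. The smooth functions $(1-\varepsilon)e^{r\Delta}w$ satisfy the same differential inequality when $r$ is small compared with $\varepsilon$, and they converge to $w$ in $H^1$. Hence \eqref{reduced} holds for $w$. Since $L_{u_0}$ is increasing, it holds for $u$.

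ii) The inequality ``$\ge$'' follows from i). Let $u_n$ be a minimizing sequence for the left side. By \eqref{berman}, $\det G(u_n)$ is bounded. Since $G(u_n)\ge G$, the matrices $G(u_n)$ are bounded too. A weak limit of the measures $e^{2u_n}$ has a moment matrix of rank $m+1$, so its support contains at least $m+1$ points. Applying \eqref{local} to caps around these points gives
\[
-2\bar u_n\le\frac{1+\varepsilon}{m+1}\int|\nabla u_n|^2+C .
\]
As $\alpha>\frac1{m+1}$, the sequence is bounded in $H^1$, and a minimizer $u_0$ exists.

Adding a constant to $u_0$ moves $G(u_0)$ in a positive definite direction, so the Kuhn--Tucker theorem applies. It gives $Q\ge0$ satisfying \eqref{EL} and $\tr Q(G_0-G)=0$. Elliptic regularity shows that $u_0$ is smooth. Since $Q$ and $G_0-G$ are both semidefinite, $Q(G_0-G)=0$. Thus $G_0^{-1/2}GG_0^{-1/2}$ is the identity on the range of $G_0^{1/2}QG_0^{1/2}$, and $L_{u_0}(G)=0$. This proves the formula. Finally, $\Psi(G)\le\Psi(G_0)\le E_\alpha(u_0)$ for any $\Psi$ as in the statement.

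iii) For $B=\sum|f_j|^2$, Lagrange's identity gives
\[
BB_{z\bar z}-|B_z|^2=\sum_{i<j}|f_if_j'-f_jf_i'|^2 .
\]
Each Wronskian has degree at most $2k-2$, so the right side is $kN^{2k-2}p_Q$ for some $Q\ge0$. Hence $\Delta u_0=k-kp_Qe^{2u_0}$.
\end{proof}

\section{The inequality of order two}

Let $m=2$ and $\alpha=\frac12$. After a unitary change of basis,
\[
\mathbf e=\frac{(1-z^2,\ i(1+z^2),\ 2z)^T}{\sqrt2\,N}=\frac{n_1+in_2}{\sqrt2},
\]
where $n_1,n_2$ is an orthonormal tangent frame at $x$. The real part of $\mathbf e\,\mathbf e^*$ is $\frac12(I-xx^T)$, and its imaginary part is linear in $x$. Hence $G(u)$ is real when $u$ is balanced. For $Q=\operatorname{diag}(Q_1,Q_2,Q_3)$ we have $p_Q=\frac12\sum Q_i(1-x_i^2)$. Define
\[
\Lambda(Q)=\int_0^\infty\Bigl[(1+r^2)^{-3/2}-\prod_{i=1}^3(1+Q_i^2r^2)^{-1/2}\Bigr]\frac{dr}r .
\]

\begin{theorem}\label{two}
Let $Q_1,Q_2,Q_3>0$. Every balanced $u\in H^1(\Si^2)$ satisfies
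\begin{equation}\label{second}
\log\int p_Qe^{2u}\le\frac12\int|\nabla u|^2+2\int u+\Lambda(Q).
\end{equation}
Equality holds if and only if $u$ differs by a constant from
\[
u_Q=-\log p_A,\qquad A=\sqrt{\det Q}\;Q^{-1}.
\]
\end{theorem}

The choice $Q=I$ gives $F_{1/2}(u)\ge0$, the inequality of \cite{GM}. We first compute the energy of $u_Q$.

\begin{proposition}\label{energy}
The function $u_Q$ solves \eqref{EL} with multiplier $Q$. Moreover, $E_{1/2}(u_Q)=-\Lambda(Q)$, and $G(u_Q)$ is diagonal with entries $\partial\Lambda/\partial Q_i$.
\end{proposition}

\begin{proof}
For $v=e^{-u}$, equation \eqref{EL} reads $v\Delta v-|\nabla v|^2+2v^2=2p_Q$. Let $v=p_A=\sum b_ix_i^2$, where $b_i=\frac12(A_j+A_k)$ and $\{i,j,k\}=\{1,2,3\}$. Then $\Delta v=2\sum b_i-6v$ and $|\nabla v|^2=4\sum b_i^2x_i^2-4v^2$. So the equation is equivalent to
\begin{equation}\label{adj}
Q_i=A_jA_k,\qquad i=1,2,3,
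\end{equation}
which holds for our choice of $A$.

By symmetry $G(u_Q)$ is diagonal, with entries $g_i=\frac12\int(1-x_i^2)v^{-2}$. Integrating \eqref{EL} gives $\int p_Qe^{2u_Q}=1$. Differentiating this identity in $Q_i$, we find
\[
\partial_{Q_i}E_{1/2}(u_Q)=2\int p_Qe^{2u_Q}\,\partial_{Q_i}u_Q=-g_i .
\]

It remains to compute $g_i=-\partial_{A_i}\int v^{-1}$. Let
\[
R_F(y_1,y_2,y_3)=\frac12\int_0^\infty\prod_j(y+y_j)^{-1/2}\,dy .
\]
Integrate $1/\sum b_ix_i^2=\frac12\int_0^\infty e^{-r\sum b_ix_i^2/2}\,dr$ against the standard Gaussian measure on $\mathbb R^3$, for which $|x|^{-2}$ has mean one. This gives
\[
\int v^{-1}=\frac12\int_0^\infty\prod_j(1+b_jr)^{-1/2}dr=R_F(b_2b_3,b_3b_1,b_1b_2)=R_F(A_1^2,A_2^2,A_3^2).
\]
The last step is the duplication formula \cite[19.26.18]{DLMF}, since $4b_jb_k=A_i^2+A_1A_2+A_2A_3+A_3A_1$. Differentiating in $A_i$ and substituting $y=(A_1A_2A_3r)^2$, we obtain
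\[
g_i=\int_0^\infty\frac{Q_ir\,dr}{(1+Q_i^2r^2)\prod_j(1+Q_j^2r^2)^{1/2}}=\frac{\partial\Lambda}{\partial Q_i}.
\]
Both $E_{1/2}(u_Q)$ and $\Lambda(Q)$ vanish at $Q=I$, which completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
Rotate $u$ so that $G(u)=\operatorname{diag}(g_i)$, with the $g_i$ in the same order as the $Q_i$. This does not decrease $\tr(QG(u))$. Put $S=\sum Q_ig_i$ and $P_i=Q_ig_i/S$.

The function $\Lambda$ is increasing in each variable and satisfies $\Lambda(cR)=\Lambda(R)+\log c$ and $\Lambda(1,0,0)=-1$. So $\Lambda(R)\ge\log\max R_i-1$. Therefore the scale-invariant function $\sum P_i\log R_i-\Lambda(R)$ attains its maximum at some $R\in(0,\infty)^3$, where $P_i=R_i\,\partial_i\Lambda(R)$. Apply \eqref{ineq} with $u_0=u_R$. By Proposition \ref{energy},
\begin{align*}
E_{1/2}(u)&\ge-\Lambda(R)+\sum P_i\log\frac{R_ig_i}{P_i}\\
&=\log S+\sum P_i\log\frac{R_i}{Q_i}-\Lambda(R)\ \ge\ \log S-\Lambda(Q).
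\end{align*}
The last inequality is the maximality of $R$. Proposition \ref{energy} also shows that $u_Q$ gives equality. The converse is proved in Section 4.
\end{proof}

For $Q=(1+\tau,1+\tau,1-\tau)$ with $|\tau|<1$, we have $p_Q=1+\tau x_3^2$ and $e^{-u_Q}=(1-\tau x_3^2)/\sqrt{1-\tau}$. Writing $\lambda(\tau)=\Lambda(Q)$, we get $\lambda'=\int x_3^2e^{2u_Q}$, and hence
\begin{equation}\label{axial}
\log\int(1+\tau x_3^2)e^{2u}\le E_{1/2}(u)+\lambda(\tau),\qquad
\lambda(\tau)=\sum_{k\ge1}\frac{\tau^k}{k(4k^2-1)},
\end{equation}
for balanced $u$. Summing the series gives $\lambda(1)=2\log2-1$ and
\begin{equation}\label{sum}
\lambda(-t^2)=\log(1+t^2)-1+(1-t^2)\frac{\arctan t}t .
\end{equation}

\section{Uniqueness and symmetry}

From now on $s=2\beta-2$. Suppose $\alpha\Delta u+he^{2u}=1$ and $\ell$ is a linear function. Testing the equation against $\nabla\ell\cdot\nabla u-\beta\ell$ gives the Kazdan--Warner identity
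\begin{equation}\label{KW}
\int(\nabla h\cdot\nabla\ell+s\,h\ell)\,e^{2u}=0 .
\end{equation}
For $\alpha=\frac12$ we also have a third-order identity, in the spirit of Obata's argument.

\begin{proposition}\label{rigid}
Let $q\ge0$ be a polynomial of degree at most two, and let $u$ be a smooth solution of $\frac12\Delta u+qe^{2u}=1$ on $\Si^2$. Then $e^{-u}$ is a polynomial of degree at most two.
\end{proposition}

\begin{proof}
With $B=N^2e^{-u}$ and $K=2N^2q$, the equation is $BB_{z\bar z}-B_zB_{\bar z}=K$. Apply $\partial_z^3$, which annihilates $K$. The terms $B_{zz}B_{zz\bar z}$ cancel, and $W=B_{zzz}$ satisfies
\[
BW_{z\bar z}+2B_zW_{\bar z}-B_{\bar z}W_z-2B_{z\bar z}W=0 .
\]
In terms of $\Gamma=W/B$, this is
\begin{equation}\label{bochner}
\partial_z\bigl(B^3\Gamma_{\bar z}\bigr)=KB\,\Gamma .
\end{equation}
Near infinity, $B(z)=|z|^4\hat B(1/z)$ with $\hat B$ smooth and positive. Hence $\Gamma(z)=-z^{-6}(\hat B_{\zeta\zeta\zeta}/\hat B)(1/z)$, so $\Gamma=O(|z|^{-6})$ and $B^3\Gamma_{\bar z}\bar\Gamma=O(|z|^{-2})$. We may therefore multiply \eqref{bochner} by $\bar\Gamma$ and integrate by parts:
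\[
\int_{\mathbb C}\bigl(B^3|\Gamma_{\bar z}|^2+KB|\Gamma|^2\bigr)=0 .
\]
Thus $\Gamma$ is entire and decays, so $\Gamma=0$. Since $B$ is real, it is a polynomial of degree at most two in each of $z$ and $\bar z$. This is the claim.
\end{proof}

\begin{proof}[The equality case of Theorem \ref{two}]
Normalize an extremal $u$ by $\int p_Qe^{2u}=1$. It solves $\frac12\Delta u+(p_Q+\ell)e^{2u}=1$ with a Lagrange multiplier $\ell=\vec c\cdot x$. The function $\nabla p_Q\cdot\nabla\ell+2p_Q\ell$ is linear and $u$ is balanced. So \eqref{KW} reduces to $\int(|\vec c|^2+\ell^2)e^{2u}=0$, and $\ell=0$.

By Proposition \ref{rigid}, $e^{-u}=v_0+v_1$ with $v_0$ a quadratic form and $v_1$ linear. Since $u$ is balanced,
\[
0=\int v_1\bigl[(v_0+v_1)^{-2}-(v_0-v_1)^{-2}\bigr].
\]
The integrand is negative wherever $v_1\ne0$, so $v_1=0$. Thus $e^{-u}=p_A$ for a real symmetric matrix $A$. Applying \eqref{adj} in an eigenbasis of $A$ shows that $Q$ is the adjugate of $A$. As $Q>0$ and $p_A>0$, it follows that $A>0$ and $A=\sqrt{\det Q}\,Q^{-1}$.
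\end{proof}

Let $\mathcal M_{\vec a}=\{u\in H^1:\int e^{2u}=1,\ \vec a(u)=\vec a\}$ for $|\vec a|<1$. Chang and Gui \cite[Section 4]{CG} asked whether the minimizer of $F_\alpha$ on $\mathcal M_{\vec a}$ is unique. They proved that it is axially symmetric for $\frac12<\alpha\le\frac23$, and asked whether this always holds for $\frac23<\alpha<1$.

\begin{proposition}\label{unique}
For $\frac23<\alpha\le1$ and $|\vec a|<1$, the functional $F_\alpha$ has exactly one critical point on $\mathcal M_{\vec a}$. It is the minimizer, and it is axially symmetric about $\vec a$.
\end{proposition}

\begin{proof}
A minimizer exists because Theorem \ref{CG} gives coercivity. Any critical point $u_0$ solves $\alpha\Delta u_0+he^{2u_0}=1$ with $h$ affine. After a rotation, $h=Q_1(1+x_3)+Q_2(1-x_3)$. By \eqref{KW},
\[
Q_1\int(1+x_3)\bigl(1-(1-s)x_3\bigr)e^{2u_0}=Q_2\int(1-x_3)\bigl(1+(1-s)x_3\bigr)e^{2u_0}.
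\]
Both integrals are positive because $0\le s<1$. Since $\int he^{2u_0}=1$, we get $Q_1,Q_2>0$. So $u_0$ is admissible with $m=1$ and $\gamma>0$. By \eqref{ineq}, it is the strict minimizer on $\mathcal M_{\vec a}$. Symmetry follows from uniqueness.
\end{proof}

\section{The minimum of $F_\alpha$ on $\mathcal M_{\vec a}$}

Write $\mu(\alpha,a)=\inf_{\mathcal M_{\vec a}}F_\alpha$, where $a=|\vec a|$. The first result is the exact form of the inequality $F_{1/2}\ge0$ for an arbitrary center of mass.

\begin{theorem}\label{half}
For $0<a<1$, let $\phi\in(0,\frac\pi2)$ be the unique solution of $a=\frac1{\sin\phi}-\frac{\cos\phi}\phi$. Then
\[
\mu(\tfrac12,a)=1-\phi\cot\phi+\log\frac{\sin2\phi}{2\phi}.
\]
For $\vec a=(0,0,a)$, the unique minimizer is
\[
u=-\log\bigl((1-tx_3)^2+t^2(x_3-t)^2\bigr)+\mathrm{const},\qquad t=\tan(\phi/2).
\]
\end{theorem}

Part i) of the next result confirms, with a bounded error, the asymptotic formula expected in \cite[Section 4]{CG}. At $\alpha=\frac23$, part ii) is the Chang--Gui inequality.

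\begin{theorem}\label{range}
Let $\frac12\le\alpha<1$.

i) The difference $\mu(\alpha,a)-(\frac1\alpha-1)\log(1-a^2)$ is bounded on $[0,1)$.

ii) The inequality $F_\alpha(u)\ge c\log(1-|\vec a(u)|^2)$ holds for all $u\in H^1(\Si^2)$ if and only if $c\ge\max\{\frac1\alpha-1,\ \frac32(1-\alpha)\}$.
\end{theorem}

The proofs use the conformal normalization of \cite{O,GK}; see \cite{LS} for a CR version with a general weight. For $t=|\vec t\,|<1$, put $\kappa_{\vec t}=(1+\vec t\cdot x)/\sqrt{1-t^2}$. Let $T$ be the conformal dilation along $\vec t$ with Jacobian $\kappa_{\vec t}^{-2}$. When $\vec t=(0,0,t)$, it is given by $(Tx)_3=(x_3+t)/(1+tx_3)$. Set $\tilde u=u\circ T-\beta\log\kappa_{\vec t}$. Since $E_\alpha(u)=\beta E_1(u/\beta)$, the conformal invariance of $E_1$ and a change of variables give
\begin{equation}\label{conf}
E_\alpha(\tilde u)=E_\alpha(u),\qquad\int he^{2u}=\int(h\circ T)\,\kappa_{\vec t}^s\,e^{2\tilde u}.
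\end{equation}
In particular, $\int e^{2\tilde u}=\int\kappa_{-\vec t}^se^{2u}$. For $s>0$ this tends to infinity as $t\to1$, so we may choose $\vec t$ to minimize it. Every conformal map has a Jacobian of the form $\kappa_{\vec r}^{-2}$, so $\vec r=0$ then minimizes $\int\kappa_{-\vec r}^se^{2\tilde u}$. Differentiating in $\vec r$ shows that $\tilde u$ is balanced. We make this choice and rotate so that $\vec t=(0,0,t)$.

\begin{proof}[Proof of Theorem \ref{half}]
Here $s=2$. For $u\in\mathcal M_{\vec a}$, take $h=1+t^2-2tx_3$ in \eqref{conf}:
\begin{equation}\label{key}
\int(1-t^2x_3^2)e^{2\tilde u}=\int(1+t^2-2tx_3)e^{2u}\ge1+t^2-2ta .
\end{equation}
Write $t=\tan(\psi/2)$. By \eqref{axial} and \eqref{sum},
\[
F_{1/2}(u)=E_{1/2}(\tilde u)\ge f(\psi):=\log(1-a\sin\psi)+1-\psi\cot\psi .
\]
A computation gives
\[
f'(\psi)=\frac{\psi\,(b(\psi)-a)}{(1-a\sin\psi)\sin\psi},\qquad
b(\psi)=\Bigl(\frac1{\sin\psi}-\frac1\psi\Bigr)+\frac{1-\cos\psi}\psi .
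\]
Both summands of $b$ increase on $(0,\frac\pi2]$, and $b$ runs from $0$ to $1$. So $f$ has a unique minimum, at $\psi=\phi$. There $1-a\sin\phi=\sin2\phi/(2\phi)$, so $f(\phi)$ is the stated value.

By Theorem \ref{two}, equality forces $t=\tan(\phi/2)$, $\vec a=(0,0,a)$ and $\tilde u=-\log(1+t^2x_3^2)+\mathrm{const}$. This gives the stated $u$. Conversely, for $\tilde u=-\log(1+t^2x_3^2)$, formula \eqref{conf} gives
\[
\int e^{2u}=\frac{\arctan t}{t(1-t^2)},\qquad\int(1+t^2-2tx_3)e^{2u}=\frac1{1+t^2}.
\]
Hence the center of mass is $(0,0,b(\phi))=(0,0,a)$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
\emph{Upper bound in i).} Formula \eqref{conf} gives
\begin{equation}\label{masses}
\begin{split}
\int e^{2u}&=(1-t^2)^{-s/2}\int(1+tx_3)^se^{2\tilde u},\\
\int(1-x_3)e^{2u}&=(1-t)(1-t^2)^{-s/2}\int(1-x_3)(1+tx_3)^{s-1}e^{2\tilde u}.
\end{split}
\end{equation}
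Take $\tilde u=0$ and let $t$ run over $[0,1)$. Then $a$ takes every value in $[0,1)$, $1-a$ is comparable to $1-t$, and $F_\alpha(u)=\frac s2\log(1-t)+O(1)$. Since $\frac s2=\frac1\alpha-1$, this is the required bound.

\emph{Lower bound for $\alpha\le\frac23$.} Here $s\ge1$. For $u\in\mathcal M_{\vec a}$, Theorem \ref{two} with $Q=I$ and Jensen's inequality give
\begin{equation}\label{jensen}
F_\alpha(u)=E_\alpha(\tilde u)\ge\log\int\kappa_{-\vec t}^se^{2u}\ge s\log\frac{1-\vec t\cdot\vec a}{\sqrt{1-t^2}}\ge\frac s2\log(1-a^2).
\end{equation}

\emph{Lower bound for $\alpha>\frac23$.} Now $0<s<1$. Normalize $\int e^{2\tilde u}=1$, so that $M:=\int\tilde u\le0$. Let $\Omega_1=\{x_3\ge-\frac12\}$ and $\Omega_2=\{x_3\le-\frac34\}$. Since $\tilde u$ is balanced, $\int_{\Omega_1}e^{2\tilde u}\ge\frac13$. By \eqref{masses}, $\int e^{2u}$ is comparable to $(1-t)^{-s/2}$, and
\[
1-a\le C(1-t)J,\qquad J=\int(1+x_3)^{s-1}e^{2\tilde u}.
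\]
It therefore suffices to prove $E_\alpha(\tilde u)\ge\frac s2\log J-C$.

We have $1-\frac s2=2-\beta<\alpha$. So we can choose $p>1/s$ with $\eta:=\max\{1-\frac s2,\frac{sp}2\}<\alpha$. H\"older's inequality gives $J\le C+C(\int_{\Omega_2}e^{2p\tilde u})^{1/p}$. If the last integral is at most one, the claim follows from $E_\alpha(\tilde u)\ge0$. Otherwise put
\[
\ell_1=\log\int_{\Omega_1}e^{2(\tilde u-M)},\qquad\ell_2=\frac1p\log\int_{\Omega_2}e^{2p(\tilde u-M)}.
\]
Then $\ell_1\ge-2M-\log3\ge-\log3$ and $\ell_2\ge0$. By \eqref{local},
\[
\frac s2\log J-2M\le\Bigl(1-\frac s2\Bigr)\ell_1+\frac s2\ell_2+C\le\eta\Bigl(\ell_1+\frac{\ell_2}p\Bigr)+C\le\alpha\int|\nabla\tilde u|^2+C .
\]
This proves i).

\emph{Proof of ii).} Sufficiency is \eqref{jensen} when $\alpha\le\frac23$. When $\alpha>\frac23$, it follows as in \cite{CG} from $F_\alpha=3(1-\alpha)F_{2/3}+(3\alpha-2)F_1$. Part i) shows that $c\ge\frac1\alpha-1$ is necessary. For $u=\varepsilon x_3$ we have $a=\frac23\varepsilon+o(\varepsilon)$ and $F_\alpha(u)=-\frac23(1-\alpha)\varepsilon^2+o(\varepsilon^2)$, so $c\ge\frac32(1-\alpha)$ is necessary too.
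\end{proof}

For $\alpha=\frac23$ the minimizing vector is $\vec t=\vec a(u)$. In this case $\int|\nabla\tilde u|^2$ is the squared gradient distance from $u$ to the extremal of $I_{2/3}$ with the same center of mass. The following corollary therefore sharpens both Theorem \ref{CG} and the stability estimate of \cite{GK}.

\begin{corollary}\label{remainder}
Let $u\in H^1(\Si^2)$, and let $\tilde u$ be as above with $\alpha=\frac23$. For any unit vector $n$, put $y=\int\frac{3(n\cdot x)^2-1}2e^{2\tilde u}\big/\int e^{2\tilde u}$. Then
\[
I_{2/3}(u)\ge\frac16\int|\nabla\tilde u|^2+(1-\log2)\,y^2 ,
\]
and neither constant can be increased.
\end{corollary}

\begin{proof}
By \eqref{conf}, $I_{2/3}(u)=\frac16\int|\nabla\tilde u|^2+F_{1/2}(\tilde u)$. We have $-\frac12<y<1$. Apply \eqref{axial} about the axis $n$ with $\tau=y$, and use $\lambda(y)\le\frac y3+(\lambda(1)-\frac13)y^2$. This gives $F_{1/2}(\tilde u)\ge(1-\log2)y^2+h(y)$, where
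\[
h(y)=\log\frac{3+y+2y^2}3-\frac y3-\Bigl(\log2-\frac13\Bigr)y^2 .
\]
Here $h(0)=h(1)=0$, and
\[
\frac{h'(y)}y=\frac{11-2y}{3(3+y+2y^2)}-2\Bigl(\log2-\frac13\Bigr)
\]
is positive on $[-\frac12,0]$ and decreasing on $[0,1]$. Hence $h\ge0$.

For sharpness, take $u=\tilde u=-\log(1-\tau x_3^2)$ and $n=(0,0,1)$, and let $\tau\to1$. Then $y\to1$ and $\int|\nabla u|^2\to\infty$. Equality in \eqref{axial} gives $F_{1/2}(u)\to\log2-\lambda(1)=1-\log2$.
\end{proof}

\begin{remark}
Three problems are not settled here.

1) Chang and Hang \cite{CH} showed that $F_\alpha$ is bounded below for $\alpha>\frac14$ when $e^{2u}$ is orthogonal to the spherical harmonics of degrees one and two. We do not know whether $F_{1/4}\ge0$ on this class. Proposition \ref{geodesic} needs moments up to order six to reach $\alpha=\frac14$.

2) The minimizer of $F_\alpha$ on $\mathcal M_{\vec a}$ is unique for $\alpha=\frac12$ and for $\frac23\le\alpha\le1$, the value $\frac23$ being covered by \cite{CG}. For $\frac12<\alpha<\frac23$ we have not proved uniqueness for all $\vec a$.

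3) Theorem \ref{main} ii) determines the minimum under the constraint $G(u)\ge G$. Under the constraint $G(u)=G$, it determines the minimum only when $G$ is the moment matrix of an admissible function.
\end{remark}

\begin{thebibliography}{99}
\bibitem{A} T. Aubin, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire, \emph{J. Funct. Anal.} 32 (1979).
\bibitem{Be} R. J. Berman, Analytic torsion, vortices and positive Ricci curvature, arXiv:1006.2988.
\bibitem{BBGZ} R. J. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge--Amp\`ere equations, \emph{Publ. Math. IH\'ES} 117 (2013).
\bibitem{B1} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, \emph{Ann. of Math.} 169 (2009).
\bibitem{B2} B. Berndtsson, A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry, \emph{Invent. Math.} 200 (2015).
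\bibitem{CG} S.-Y. A. Chang and C. Gui, A sharp inequality on the exponentiation of functions on the sphere, \emph{Comm. Pure Appl. Math.} 76 (2023). References are to arXiv:2109.13385.
\bibitem{CH} S.-Y. A. Chang and F. Hang, Improved Moser--Trudinger--Onofri inequality under constraints, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{CL} W. Chen and C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, \emph{J. Geom. Anal.} 1 (1991).
\bibitem{DLR} T. Darvas, C. H. Lu and Y. A. Rubinstein, Quantization in geometric pluripotential theory, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{GK} M. Ghosh and D. Karmakar, Quantitative stability for the conformally invariant Chang--Gui inequality on the exponentiation of functions on the sphere, arXiv:2508.19930.
\bibitem{GS} U. Grenander and G. Szeg\H o, \emph{Toeplitz Forms and Their Applications}, University of California Press, 1958.
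\bibitem{GLWY} C. Gui, T. Li, J. Wei and Z. Ye, A positive answer to the generalized Chang--Yang conjecture on $\mathbb S^N$, arXiv:2608.13497.
\bibitem{GM} C. Gui and A. Moradifam, The sphere covering inequality and its applications, \emph{Invent. Math.} 214 (2018).
\bibitem{LS} T. Li and J. Sun, Sharp CR Beckner--Onofri inequalities under high-order holomorphic moment constraints, arXiv:2610.31092.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 19.
\bibitem{O} E. Onofri, On the positivity of the effective action in a theory of random surfaces, \emph{Comm. Math. Phys.} 86 (1982).
\end{thebibliography}

\end{document}
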